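\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\diag{\mathrm{diag}}

\begin{document}

\centerline{\LARGE The exact range of parameters}
\medskip
\centerline{\LARGE in the grand Furuta inequality}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $A\ge B\ge0$ with $A$ invertible, Furuta proved
\[
\bigl\{A^{r/2}(A^{-t/2}B^pA^{-t/2})^sA^{r/2}\bigr\}^{1-t+r\over(p-t)s+r}\le A^{1-t+r}
\]
when $0\le t\le1$, $p\ge1$, $s\ge1$ and $r\ge t$. We determine all $p,s,t>0$ and $r\ge t$ with $(p-t)s+r>0$ for which this inequality is true. For $p>1$ and $s\ne1$, each of Furuta's hypotheses turns out to be necessary. For $p<1$ there are three exceptional families. Along one of them the inequality holds exactly when $s$ is an integer, and no fixed matrix size detects all the failures. We also determine all admissible outer exponents, apart from exponents greater than $1$ in the case $r=t$, $s>1$, $p\le1/2$.

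\bigskip\noindent
{\it 2020 Mathematics Subject Classification:} 47A63, 15A45, 47A64

\medskip\noindent
{\it Keywords and phrases:} grand Furuta inequality, L\"owner--Heinz inequality, best possibility, weighted geometric mean, divided difference, Hadamard power
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

For Hilbert space operators $A\ge B\ge0$, the L\"owner--Heinz inequality says that $A^a\ge B^a$ for $0\le a\le1$. Its best known extension is the Furuta inequality \cite{F1},
\begin{equation}\label{FI}
(A^{r/2}B^pA^{r/2})^{1+r\over p+r}\le A^{1+r},\qquad p\ge1,\ r\ge0,
\end{equation}
whose range of validity for nonnegative parameters was determined by Tanahashi \cite{T1}. To unify \eqref{FI} with the Ando--Hiai inequality \cite{AH}, Furuta \cite{F2} proved the \emph{grand Furuta inequality}: if $A$ is also invertible, then
\begin{equation}\label{GFI}
\bigl\{A^{r/2}(A^{-t/2}B^pA^{-t/2})^sA^{r/2}\bigr\}^{1-t+r\over(p-t)s+r}\le A^{1-t+r}
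\end{equation}
under the hypotheses
\begin{equation}\label{Hyp}
0\le t\le1,\qquad p\ge1,\qquad s\ge1,\qquad r\ge t.
\end{equation}

Tanahashi \cite{T3} showed that, within \eqref{Hyp}, the outer exponent cannot be increased. Shorter proofs are in \cite{FMN,Ya}. This leaves the question of the hypotheses themselves: for which parameters is \eqref{GFI} true? Koizumi and Watanabe \cite{KW} extended Tanahashi's $2\times2$ argument to exclude some further parameters. In the other direction, inequalities with $p<1$ were found in work on the complementary domain of the Furuta inequality \cite{FFK,Ka,T2}. To our knowledge, no complete description has been available.

Our aim is to give one for $r\ge t>0$ and $p,s>0$, assuming that the outer exponent is positive. (For $t=0$ the question reduces to the one settled in \cite{T1}.) The answer is Theorem \ref{Main}. With $m:=t+(p-t)s$, there are two principal domains for $s\ne1$:
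\[
\{s>1,\ t\le1,\ p\ge1/2,\ m\ge1\},\qquad\{s<1,\ p\le1,\ m\ge1\}.
\]
In addition, there are exactly three exceptional families, all with $r=t$. One of them is $p=r=t=1/2$ with $s\in\bN$. For $p>1$ and $s\ne1$, Furuta's theorem gives every valid case, even when $r$ and the outer exponent are left free (Corollary \ref{Cor}).

The method for the necessary conditions comes from Hiai's study \cite{Hi} of inequalities between matrix means. One perturbs a commuting pair of $2\times2$ matrices by a small rotation, expands to second order by the Daleckii--Krein formulas, and then lets an eigenvalue degenerate. We apply this with a matrix in place of the free eigenvalue. In some places we also tie the angle to the degenerating eigenvalue, or use a chain of perturbations. Larger matrices are unavoidable here, as Theorem \ref{Size} shows.

Section 2 fixes notation and recalls the known inequalities that we need. Section 3 contains the test computations. Section 4 treats an arbitrary outer exponent, first for $s<1$ and then for $s>1$, and then characterizes \eqref{GFI}. Section 5 has some remarks, and the appendix concerns the dependence on matrix size.

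\section{Preliminaries}

\subsection{Notation}

Throughout, $p,s,t,\alpha>0$ and $r$ is real. We put
\[
u:=r-t,\qquad m:=t+(p-t)s,\qquad d:=m+u,\qquad\gamma:=\alpha d.
\]
Note that $m-p=(p-t)(s-1)$. For $A>0$ (positive and invertible) and $B\ge0$, let
\[
C:=A^{-t/2}B^pA^{-t/2},\qquad X:=A^{r/2}C^sA^{r/2}.
\]
We study the inequality
\begin{equation}\label{GF}
X^\alpha\le A^\gamma.\tag{GF}
\end{equation}
Thus \eqref{GFI} is the case $\gamma=1+u$.

The phrase ``\eqref{GF} holds'' means that it is true for all matrices $A\ge B\ge0$ with $A>0$, of every size. All our sufficiency proofs also work for Hilbert space operators. In those proofs we assume $B>0$, as we may by adding $\eps I$ to both $A$ and $B$.

We abbreviate the L\"owner--Heinz inequality to (LH). It includes the reversed inequality for exponents in $[-1,0]$. The constants implicit in $\lesssim$ and $\asymp$ do not depend on the variable that is tending to its limit. By polar decomposition,
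\begin{equation}\label{Polar}
(KK^*)^a=K(K^*K)^{a-1}K^*,\qquad a>0,
\end{equation}
whenever $K$ is an invertible operator or an injective rectangular matrix.

\begin{lemma}\label{Basic}
Suppose that \eqref{GF} holds.
\begin{itemize}
\item[(1)] It holds for every smaller $\alpha>0$.
\item[(2)] If $0\le B\le\kappa A$, then $X^\alpha\le\kappa^{ps\alpha}A^\gamma$.
\item[(3)] If moreover $\alpha\le2$ and $e$ is a unit vector with $Ae=e$, then $\|Xe\|^2\le\kappa^{ps\alpha}\|X\|^{2-\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is (LH). For (2), apply \eqref{GF} to $B/\kappa$. Part (3) follows from (2) and $X^2\le\|X\|^{2-\alpha}X^\alpha$.
\end{proof}

\subsection{Known inequalities}

We use \eqref{FI}, and \eqref{GFI} under \eqref{Hyp}, as stated above. We also need the following sufficient condition for the Furuta inequality with negative powers; see \cite{FFK,T2}. We include the short standard proof.

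\begin{lemma}\label{Neg}
Let $p,t\le1$, $s\ge1$ and $\max\{0,2p-1\}\le m\le\min\{1,2p\}$. If $A\ge B>0$, then $C^s\le A^{(p-t)s}$.
\end{lemma}

\begin{proof}
For $s\le2$, \eqref{Polar} and (LH) give
\[
C^s=A^{-t/2}B^{p/2}(B^{p/2}A^{-t}B^{p/2})^{s-1}B^{p/2}A^{-t/2}\le A^{-t/2}B^mA^{-t/2}\le A^{m-t}.
\]
Let $s>2$. Then $C^{s-2}\le A^{(p-t)(s-2)}$. This is (LH) if $s\le3$. Otherwise it follows by induction, because $t+(p-t)(s-2)$ lies between $p$ and $m$, which both belong to the stated interval. Since $-1\le m-2p\le0$, we obtain
\[
C^s=CC^{s-2}C\le A^{-t/2}B^pA^{m-2p}B^pA^{-t/2}\le A^{-t/2}B^mA^{-t/2}\le A^{m-t}.\qedhere
\]
\end{proof}

\section{Technical computations for test matrices}

For $a>0$, consider the first and second divided differences of $x^a$ at $1$:
\[
\phi_a(x):={x^a-1\over x-1},\qquad\chi_a(x):={\phi_a(x)-a\over x-1}.
\]
They extend continuously to $[0,\infty)$, with $\phi_a(0)=1$ and $\chi_a(0)=a-1$. We have $\phi_a>0$, and $\chi_a$ has the sign of $a-1$. As $x\to\infty$,
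\[
\phi_a(x)\sim x^{a-1},\qquad\chi_a(x)\sim x^{a-2}\ \ (a>1),\qquad\chi_a(x)\sim-a/x\ \ (a<1).
\]

A family $W_\theta>0$ on $\bC\oplus\bC^k$ is said to be \emph{of type} $(h,b,Z)$, where $Z>0$, if
\[
W_\theta=\begin{bmatrix}1+\theta^2h+o(\theta^2)&\theta b^*+o(\theta)\\\theta b+o(\theta)&Z+o(1)\end{bmatrix}\quad\mbox{as $\theta\to0$}.
\]
The first lemma is a block version of \cite[Lemma 3.1]{Hi}.

\begin{lemma}\label{DK}
If $W_\theta$ is of type $(h,b,Z)$, then $W_\theta^a$ is of type
\[
\bigl(ah+\<b,\chi_a(Z)b\>,\ \phi_a(Z)b,\ Z^a\bigr).
\]
\end{lemma}

\begin{proof}
Take a contour in the right half-plane that encloses $1$ and the spectrum of $Z$. By the Schur complement formula, the two blocks in the first column of $(\zeta-W_\theta)^{-1}$ are
\[
{1\over\zeta-1}+\theta^2\,{h+\<b,(\zeta-Z)^{-1}b\>\over(\zeta-1)^2}+o(\theta^2),\qquad
\theta\,{(\zeta-Z)^{-1}b\over\zeta-1}+o(\theta),
\]
uniformly on the contour. Multiply by $\zeta^a/(2\pi i)$ and integrate. The remaining diagonal block converges to $Z^a$ by continuity.
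\end{proof}

\begin{lemma}\label{Test}
Suppose that \eqref{GF} holds. Let $A',B'$ be $k\times k$ matrices with $B'\ge0$ and $A'-B'>0$, and form $C',X'$ from them. For $b\in\bC^k$ put
\[
b_1:=A'^{-t/2}\phi_p(B')b,\qquad b_2:=A'^{r/2}\phi_s(C')b_1.
\]
Then
\begin{equation}\label{T}
\alpha\<b_1,\chi_s(C')b_1\>+\<b_2,\chi_\alpha(X')b_2\>\le\alpha s\bigl\<b,\{p(A'-B')^{-1}-\chi_p(B')\}b\bigr\>.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $B'>0$. Set $h:=-\<b,(A'-B')^{-1}b\>$ and
\[
A:=\begin{bmatrix}1&0\\0&A'\end{bmatrix},\qquad
B:=\begin{bmatrix}1+\theta^2h&\theta b^*\\\theta b&B'\end{bmatrix}.
\]
The Schur complement of $A'-B'$ in $A-B$ vanishes. Hence $A\ge B>0$ for small $\theta$.

Congruence by $A^{a/2}$ changes a type $(h,b,Z)$ into $(h,A'^{a/2}b,A'^{a/2}ZA'^{a/2})$. Three applications of Lemma \ref{DK} show that the coefficient of $\theta^2$ in the upper left entry of $X^\alpha$ is
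\[
\alpha\bigl\{s\bigl(ph+\<b,\chi_p(B')b\>\bigr)+\<b_1,\chi_s(C')b_1\>\bigr\}+\<b_2,\chi_\alpha(X')b_2\>.
\]
That entry is at most $1$ by \eqref{GF}, so the coefficient is nonpositive.
\end{proof}

The next test uses a matrix $B$ of rank one. Its bound $\gamma\le u+1$ recovers the result of \cite{T3}.

\begin{lemma}\label{Rank}
Suppose that \eqref{GF} holds.
\begin{itemize}
\item[(1)] If $p>1$, then $u\ge0$.
\item[(2)] If $u\ge0$, then $\gamma\ge0$. If $u>0$, then $\alpha\le1$.
\item[(3)] If $u\ge0$ and $s>1$, then $t\le1$ and $\gamma\le u+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=\diag(1,x)$ and $v=(1,\theta)^T$, and write $\psi(a):=\<v,A^av\>=1+\theta^2x^a$. Then $B:=vv^*/\psi(-1)\le A$. We have $(ww^*)^a=\|w\|^{2(a-1)}ww^*$, and $ww^*\le A^\gamma$ is equivalent to $\<w,A^{-\gamma}w\>\le1$. Therefore \eqref{GF} reads
\[
\psi(0)^{\alpha s(p-1)}\psi(-t)^{\alpha(s-1)}\psi(u)^{\alpha-1}\psi(u-\gamma)\le\psi(-1)^{\alpha ps}.
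\]
Comparing the coefficients of $\theta^2$ yields
\[
\alpha s(p-1)+\alpha(s-1)x^{-t}+(\alpha-1)x^u+x^{u-\gamma}\le\alpha ps\,x^{-1},\qquad x>0.
\]
Let $x\to\infty$ to get (1) and (2), and let $x\to0$ to get (3).
\end{proof}

The last test explains the special role of integers. A non-integer power of a tridiagonal matrix can connect the two ends of an arbitrarily long chain.

\begin{lemma}\label{Chain}
Let $r=t$, $s\notin\bN$ and $1<\alpha\le2$. If \eqref{GF} holds, then $p<t$ and $\gamma\le t$.
\end{lemma}

\begin{proof}
Fix integers $k\ge1/(2p)$ and $n\ge1$. Index the coordinates of $\bC^{n+1}$ by $0,\dots,n$. Let $N_{ij}=1$ if $|i-j|=1$ and $N_{ij}=0$ otherwise. The $(n,0)$ entry of $(I+\eps N)^s$ is ${s\choose n}\eps^n+O(\eps^{n+1})$, and ${s\choose n}\ne0$. Thus we can fix $\eps\in(0,1/2)$ so that $J:=I+\eps N>0$ satisfies $(J^s)_{n0}\ne0$.

For $\lambda\to\infty$, set
\[
D:=\diag(1,\lambda,\dots,\lambda^n),\qquad Y:=DJD,\qquad A:=D^{2/t},\qquad B:=Y^{1/p}.
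\]
Then $C=J$ and $X=DJ^sD$. Consequently
\begin{equation}\label{Ch1}
\|Xe_0\|^2\gtrsim\lambda^{2n},\qquad\|X\|\lesssim\lambda^{2n}.
\end{equation}

The matrix $Y$ is tridiagonal, with $|Y_{ij}|\le\lambda^{i+j}$. Hence the entries in column $j$ of $Y^k$ are $O(\lambda^{2k(j+k)})$. It follows that $\|Y^kD^{-2k}\|\lesssim\lambda^{2k^2}$, that is, $Y^{2k}\le c\lambda^{4k^2}D^{4k}$ for a constant $c$. Applying (LH) with exponent $1/(2kp)$ gives $B\le c'\lambda^{2k/p}A^{t/p}$. Since $I\le A\le\lambda^{2n/t}I$, we conclude that $B\le\kappa A$ with
\[
\kappa^p\asymp\lambda^{2k+2n(t-p)_+/t}.
\]
Now \eqref{Ch1} and Lemma \ref{Basic}(3) imply
\[
n(\alpha-1)\le s\alpha\{k+n(t-p)_+/t\}.
\]
Divide by $n$ and let $n\to\infty$, with $k$ fixed. This gives $t(\alpha-1)\le s\alpha(t-p)_+$. Thus $p<t$, and the last inequality is the same as $\alpha m\le t$.
\end{proof}

\section{The range of validity}

We assume $r\ge t$ in this section, except in Corollary \ref{Cor}.

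\subsection{The case $s<1$}

\begin{theorem}\label{Small}
Let $s<1$. Put $\alpha_0:=\min\{2,t/m\}$ if $p<t=r\le1$, and $\alpha_0:=1$ otherwise. The following conditions are equivalent:
\begin{itemize}
\item[(i)] \eqref{GF} is true for all operators $A\ge B\ge0$ with $A>0$;
\item[(ii)] \eqref{GF} is true for all such matrices;
\item[(iii)] $p\le1$ and $\alpha\le\alpha_0$.
\end{itemize}
\end{theorem}

We first prove the inequality needed when $\alpha_0>1$. We have not found it in the literature.

\begin{proposition}\label{New}
Let $s<1$, $p<t=r\le1$ and $1\le\alpha\le\min\{2,t/m\}$. If $A\ge B>0$, then $X^\alpha\le A^\gamma$.
\end{proposition}

\begin{proof}
Replacing $A,B,p$ by $A^t,B^t,p/t$, we may assume $t=r=1$. Then $m=1-(1-p)s$ and $0<\gamma\le1$.

{\it Case $p\le1/2$.} Put $s_0:=1/(1-p)$, so that $s=(1-m)s_0$. Lemma \ref{Neg} gives $C^{s_0}\le A^{-1}$, and hence $A\le C^{-s_0}$. By \eqref{Polar} and (LH),
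\[
X^\alpha=A^{1/2}C^{s/2}(C^{s/2}AC^{s/2})^{\alpha-1}C^{s/2}A^{1/2}
\le A^{1/2}C^{s_0(1-\gamma)}A^{1/2}\le A^\gamma.
\]

{\it Case $p>1/2$.} Here $1/2<m<1$, and it suffices to prove $X^{1/m}\le A$. Suppose first that $s\ge1/2$. Put $Z:=B^{p/2}A^{-1}B^{p/2}\le B^{p-1}$. By \eqref{Polar} and (LH),
\[
X=B^{p/2}Z^{s-1}B^{p/2}\ge B^m,\qquad
XA^{-1}X=B^{p/2}Z^{2s-1}B^{p/2}\le B^{2m-1}.
\]
Since $0<2-1/m<1$, the first inequality gives $B^{2m-1}\le X^{2-1/m}$. Combining this with the second, we get $A^{-1}\le X^{-1/m}$, as required.

For $s<1/2$, use induction on the number of doublings needed to bring $s$ into $[1/2,1)$. Put
\[
p_1:=1-2(1-p)s\in(1/2,1),\qquad B_1:=(A^{1/2}C^{2s}A^{1/2})^{1/p_1}.
\]
The induction hypothesis says that $B_1\le A$. Moreover,
\[
X=A^{1/2}(A^{-1/2}B_1^{p_1}A^{-1/2})^{1/2}A^{1/2},\qquad m=(1+p_1)/2.
\]
The case already proved, with $(B_1,p_1,1/2)$ in place of $(B,p,s)$, completes the argument.
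\end{proof}

\begin{proof}[Proof of Theorem \ref{Small}]
(iii)$\implies$(i). For $p\le1$, two applications of (LH) give $C^s\le A^{(p-t)s}$. This proves \eqref{GF} for $\alpha\le1$. The rest is Proposition \ref{New}.

(i)$\implies$(ii) is clear.

(ii)$\implies$(iii). Apply Lemma \ref{Test} to the scalars $A'=x$, $B'=2$, $b=1$, and let $x\to\infty$. Then
\[
C'\to0,\qquad b_1\to0,\qquad b_2^2\asymp x^u,\qquad X'\asymp x^{u+t(1-s)}\to\infty,
\]
and \eqref{T} becomes
\begin{equation}\label{S1}
b_2^2\chi_\alpha(X')\le-\alpha s\chi_p(2)+o(1).
\end{equation}
The negative part of the left side is $O(b_2^2/X')=o(1)$. Hence $\chi_p(2)\le0$, which means $p\le1$.

It remains to consider $\alpha>1$. Then $u=0$ by Lemma \ref{Rank}(2). The left side of \eqref{S1} is now $\asymp X'^{\alpha-2}$, so $\alpha\le2$. Lemma \ref{Chain} gives $p<t$ and $\alpha\le t/m$. We must still show that $t\le1$.

Suppose that $t>1$, and fix $c\in(1,t)$. Let
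\[
A':=\diag(1,x),\qquad\xi:=(1,-1)^T/\sqrt2,\qquad\eta:=(1,1)^T/\sqrt2.
\]
For small $\eps>0$, choose $\theta\in(0,\pi/2)$ with $\sin^2\theta=\eps^c$. Define an isometry $V:\bC^2\to\bC\oplus\bC^2$ by
\[
V\xi:=\sin\theta\oplus(\cos\theta)\xi,\qquad V\eta:=0\oplus\eta,
\]
and set $A:=\eps\oplus A'$ and $B:=VA'V^*$. As $\eps\to0$ we have $V^*A^{-1}V\to A'^{-1}$. Hence $B\le\kappa A$ with $\kappa\to1$. On the other hand,
\[
W:=V^*A^{-t}V=\eps^{c-t}\xi\xi^*+A'^{-t}+o(1).
\]
Writing $\psi(a):=\<\eta,A'^a\eta\>$, we get $W^{-1}\to\eta\eta^*/\psi(-t)$. By \eqref{Polar},
\[
X=VA'^{p/2}(A'^{-p/2}W^{-1}A'^{-p/2})^{1-s}A'^{p/2}V^*\to0\oplus\mu\eta\eta^*,
\]
where $\mu:=\psi(-t)^{s-1}\psi(-p)^{-s}$. Lemma \ref{Basic}(2), compressed to $\bC^2$, gives $\mu^\alpha\eta\eta^*\le A'^\gamma$ in the limit. That is, $\mu^\alpha\psi(-\gamma)\le1$.

Finally let $x\to\infty$. Since $\gamma>0$ and $\psi(a)\to1/2$ for $a<0$, we obtain $2^{\alpha-1}\le1$. This contradicts $\alpha>1$.
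\end{proof}

The following table lists the admissible exponents for $s<1$.

\begin{center}
\begin{tabular}{|l|l|}\hline
Parameters & Admissible $\alpha$\\\hline
$p>1$ & none\\\hline
$p<t=r\le1$ & $\alpha\le\min\{2,t/m\}$\\\hline
all other cases with $p\le1$ & $\alpha\le1$\\\hline
\end{tabular}
\end{center}

\subsection{The case $s>1$}

\begin{theorem}\label{Large}
Let $s>1$, and assume that $r>t$ or $p>1/2$ or $\alpha\le1$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] \eqref{GF} is true for all operators $A\ge B\ge0$ with $A>0$;
\item[(ii)] \eqref{GF} is true for all such matrices;
\item[(iii)] $t\le1$, $\alpha\le1$, $\gamma\le u+\min\{1,2p\}$, and, if $p<t$, also $m\ge\max\{0,2p-1\}$.
\end{itemize}
\end{theorem}

\begin{proof}
(iii)$\implies$(i). This part combines known inequalities. For $p\ge1$, use Furuta's theorem \eqref{GFI} and (LH).

Let $p<1$ and put $k:=\min\{1,2p\}$. If $m\le k$, Lemma \ref{Neg} gives \eqref{GF} with $\alpha=1$. Its lower bound on $m$ is assumed when $p<t$, and follows from $m\ge p$ otherwise.

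If $m>k$, then $p>t$, and there is $s_0\in(1,s)$ with $t+(p-t)s_0=k$. By Lemma \ref{Neg}, $C^{s_0}\le A^{k-t}$. Apply \eqref{FI} to this pair, with $s/s_0$ and $r/(k-t)$ in place of $p$ and $r$. The result is $X^{(u+k)/d}\le A^{u+k}$. In both cases (LH) gives the smaller exponents.

(i)$\implies$(ii) is clear.

(ii)$\implies$(iii). Lemma \ref{Rank} gives $t\le1$ and $0\le\gamma\le u+1$. We establish the other conditions in three steps.

{\it Step 1: $\alpha\le1$.} Suppose that $\alpha>1$. Then $u=0$ by Lemma \ref{Rank}(2). Use Lemma \ref{Test} with the scalars $A'=x$, $B'=y$, $b=1$. As $x\to\infty$ with $y$ fixed, we have $C'\to0$, $X'\to0$, $b_1\to0$ and $b_2\to\phi_p(y)$. Therefore
\[
(\alpha-1)\phi_p(y)^2\le-\alpha s\chi_p(y),\qquad y>0.
\]
This forces $p<1$. Letting $y\to\infty$ then gives $y^{2p-2}\lesssim y^{-1}$, so $p\le1/2$. But the case $r=t$, $p\le1/2$, $\alpha>1$ was excluded.

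{\it Step 2: $\gamma\le u+2p$.} If $p\le t$, then $\gamma\le d\le u+p$. Let $p>t$. Put
\begin{equation}\label{A0}
A_0:=\begin{bmatrix}3&1\\1&3\end{bmatrix},\qquad
\<e_1,A_0^{-t}e_2\>={4^{-t}-2^{-t}\over2}\ne0.
\end{equation}
On $\bC\oplus\bC^2$, let $f:=1\oplus0$, $e:=0\oplus e_1$ and $v:=(1\oplus e_2)/\sqrt2$. For $\Lambda\ge1$, set
\[
A:=1\oplus\Lambda A_0,\qquad B:=vv^*+\Lambda ee^*.
\]
Then $B\le1\oplus(1+\Lambda)I\le A$. Since $v\perp e$, we have $C=\xi\xi^*+\eta\eta^*$, where $\xi:=A^{-t/2}v$ and $\eta:=\Lambda^{p/2}A^{-t/2}e$. As $\Lambda\to\infty$,
\[
\|\xi\|\le1,\qquad\|\eta\|^2\asymp\Lambda^{p-t},\qquad|\<\xi,\eta\>|\asymp\Lambda^{p/2-t}.
\]
Let $\lambda$ be the largest eigenvalue of $C$, with unit eigenvector $g$. Then $\lambda\asymp|\<\eta,g\>|^2\asymp\Lambda^{p-t}$. Pairing $Cg=\lambda g$ with $\xi$ and with $f$ gives
\[
(\lambda-\|\xi\|^2)\<\xi,g\>=\<\xi,\eta\>\<\eta,g\>,\qquad\lambda\<f,g\>=\<\xi,g\>/\sqrt2.
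\]
Hence $|\<\xi,g\>|\asymp\Lambda^{-t/2}$ and $|\<f,g\>|^2\asymp\Lambda^{t-2p}$.

Now $X\ge\lambda^szz^*$, where $z:=A^{r/2}g$ satisfies $\|z\|^2\lesssim\Lambda^r$ and $\<f,z\>=\<f,g\>$. Since $\alpha\le1$, (LH) and \eqref{GF} imply
\[
1\ge\<f,X^\alpha f\>\ge\lambda^{s\alpha}\|z\|^{2(\alpha-1)}|\<f,g\>|^2\gtrsim\Lambda^{\gamma-u-2p}.
\]
Thus $\gamma\le u+2p$.

{\it Step 3: the lower bound on $m$.} Let $p<t$ and $\Lambda\to\infty$. Take either $L=2$ or $L=\Lambda$, and set
\[
A:=\diag(1,\Lambda),\qquad B:=I+(L-1)ww^*,\qquad w:=(\sin\theta,\cos\theta)^T,
\]
where $\theta\in(0,\pi/2)$ and $\sin^2\theta=1/(2L)$. Since $(L-1)\<w,A^{-1}w\>\le3/2$, we have $B\le{5\over2}A$. From $B^p=I+(L^p-1)ww^*$ we find
\[
1\le C_{11}\le3/2,\qquad C_{22}\le\Lambda^{-t}L^p\to0,\qquad C_{12}\asymp\Lambda^{-t/2}L^{p-1/2}\to0.
\]
The largest eigenvalue $\lambda$ of $C$ is $\asymp1$, with eigenvector $(\lambda-C_{22},C_{12})^T$. So $(C^s)_{22}\gtrsim C_{12}^2$, and
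\[
\|X\|\ge X_{22}\gtrsim\Lambda^uL^{2p-1}.
\]
On the other hand, Lemma \ref{Basic}(2) and $\gamma\ge0$ give $\|X\|\lesssim\Lambda^{u+m}$. The two choices of $L$ yield $m\ge0$ and $m\ge2p-1$.
\end{proof}

\begin{corollary}\label{Cor}
Let $p>1$ and $s\ne1$, and let $r$ be any real number. Then \eqref{GF} holds if and only if
\[
t\le1,\qquad s>1,\qquad r\ge t,\qquad\alpha\le{1-t+r\over(p-t)s+r}.
\]
\end{corollary}

\begin{proof}
Sufficiency is Furuta's theorem. For necessity, Lemma \ref{Rank}(1) gives $r\ge t$, and Theorems \ref{Small} and \ref{Large} give the rest.
\end{proof}

For $s>1$, under the assumption of Theorem \ref{Large}, we obtain the following table.

\begin{center}
\begin{tabular}{|l|l|}\hline
Parameters & Admissible $\alpha$\\\hline
$t>1$ & none\\\hline
$t\le\min\{1,p\}$ & $\alpha\le(u+\min\{1,2p,m\})/(u+m)$\\\hline
$p<t\le1$, \ $m\ge\max\{0,2p-1\}$ & $\alpha\le1$\\\hline
$p<t\le1$, \ $m<\max\{0,2p-1\}$ & none\\\hline
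\end{tabular}
\end{center}

\subsection{Furuta's outer exponent}

We now come to the main theorem.

\begin{theorem}\label{Main}
Let $p,s,t>0$, $r\ge t$ and $(p-t)s+r>0$, and put $m=t+(p-t)s$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] \eqref{GFI} is true for all operators $A\ge B\ge0$ with $A>0$;
\item[(ii)] \eqref{GFI} is true for all such matrices;
\item[(iii)] one of the following holds:
\begin{itemize}
\item[(a)] $s=1$, and either $p\ge1$ or $r=t$;
\item[(b)] $s>1$, $t\le1$, $p\ge1/2$ and $m\ge1$;
\item[(c)] $s<1$, $p\le1$ and $m\ge1$;
\item[(d)] $s<1$, $r=t=1$ and $1/2\le m<1$;
\item[(e)] $s=2$, $p=1/2$ and $r=t\le1/2$;
\item[(f)] $s\in\bN$ and $p=r=t=1/2$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Here $\alpha=(1+u)/(m+u)$ and $\gamma=1+u$. In particular, $\alpha\le1$ if and only if $m\ge1$.

(iii)$\implies$(i). Case (a) is \eqref{FI} if $p\ge1$, and is just $B\le A$ if $r=t$. Case (b) follows from Theorem \ref{Large}. Here $p<t$ cannot occur, since it would give $m<p<1$. Cases (c) and (d) follow from Theorem \ref{Small}.

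In case (e), $X=B^{1/2}A^{-t}B^{1/2}$ and $\alpha=1/(1-t)\in(1,2]$. Since $(1-t)(\alpha-1)=t$, \eqref{Polar} and (LH) give
\[
X^\alpha=B^{1/2}A^{-t/2}(A^{-t/2}BA^{-t/2})^{\alpha-1}A^{-t/2}B^{1/2}\le B\le A.
\]
In case (f), $\alpha=2$ and $A^{-1/2}X=(A^{-1/2}B^{1/2})^s$ is a power of a contraction. Thus $X^2\le A$.

(i)$\implies$(ii) is clear.

(ii)$\implies$(iii). If $s=1$, then $m=p$, and Lemma \ref{Rank}(2) gives (a). If $s<1$, Theorem \ref{Small} gives (c) when $m\ge1$. When $m<1$, it gives $r=t\le1$ and $1/m\le\min\{2,t/m\}$, which is (d). If $s>1$ and $m\ge1$, Theorem \ref{Large} gives (b).

There remains the case $s>1$, $m<1$. Then $\alpha>1$, so Theorem \ref{Large} forces $r=t$ and $p\le1/2$. Consequently $m>0$, $\alpha=1/m$ and $\gamma=1$. Since $\chi_s>0$, we may drop the first term in \eqref{T}.

{\it Step 1: $t\le p$.} Suppose that $p<t$, so that $m<p$. In Lemma \ref{Test}, take the scalars $A'=2y$, $B'=y$, $b=1$, and let $y\to\infty$. Then
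\[
C'\to0,\qquad b_2\asymp y^{p-1},\qquad X'\asymp y^m,\qquad\chi_\alpha(X')\asymp y^{1-2m}.
\]
The right side of \eqref{T} is $O(1/y)$. Hence $2p-1-2m\le-1$, which contradicts $m<p$.

{\it Step 2: $p=1/2$.} In Lemma \ref{Test}, take $A'=\Lambda A_0$, $B'=\Lambda e_1e_1^*$ and $b=e_2$, with $A_0$ as in \eqref{A0}. Write $g_{ij}:=\<e_i,A_0^{-t}e_j\>$. The matrix $C'$ has rank one, with nonzero eigenvalue $\lambda=g_{11}\Lambda^{p-t}$. Using $\phi_p(0)=\phi_s(0)=1$, we compute
\[
X'=g_{11}^{s-1}\Lambda^me_1e_1^*,\qquad b_2=e_2+(\phi_s(\lambda)-1){g_{12}\over g_{11}}\,e_1.
\]
As $\Lambda\to\infty$, we have $\phi_s(\lambda)-1\asymp\Lambda^{m-p}$. This is also true when $t=p$, because $\phi_s>1$ on $(0,\infty)$. Since $g_{12}\ne0$ and $\chi_\alpha>0$,
\[
\<b_2,\chi_\alpha(X')b_2\>\gtrsim\Lambda^{2(m-p)}\Lambda^{1-2m}=\Lambda^{1-2p}.
\]
The right side of \eqref{T} is bounded, because $B'b=0$. Thus $p\ge1/2$.

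{\it Step 3: $s\in\bN$.} Now $t\le p=1/2\le m<1$, so $1<\alpha\le2$. Lemma \ref{Chain} shows that $s$ is an integer. If $s=2$ or $t=1/2$, we are in case (e) or (f).

{\it Step 4: the remaining integers.} Suppose that $s\ge3$ and $t<1/2$. For $\Lambda\to\infty$, set $E:=\diag(1,1,\sqrt\Lambda)$ and
\[
Y:=E\begin{bmatrix}2&1&0\\1&2&1\\0&1&2\end{bmatrix}E,\qquad
A:=\diag(1,\Lambda,\Lambda^{2/t}),\qquad B:=Y^2.
\]
The entries of $A^{-1/2}Y$ are bounded, so $B\le\kappa A$ for a constant $\kappa$.

We have $0<Y\le4E^2$, and hence $C\le4I$ and $C^s\le4^{s-3}C^3$. It follows that
\[
X\le4^{s-3}YA^{-t}YA^{-t}Y\le4^{s-2}(EA^{-t}Y)^*(EA^{-t}Y).
\]
Since $EA^{-t}=\diag(1,\Lambda^{-t},\Lambda^{-3/2})$, this gives $\|X\|\lesssim\Lambda^{1-2t}$.

On the other hand, $X=(YA^{-t})^{s-1}Y$ is a product of matrices with nonnegative entries. Therefore
\[
\|Xe_1\|\ge X_{31}\ge Y_{32}\Lambda^{-t}Y_{21}Y_{11}^{s-2}\ge\Lambda^{1/2-t}.
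\]
Lemma \ref{Basic}(3) now says that $\Lambda^{(1-2t)(\alpha-1)}$ is bounded. This is impossible.
\end{proof}

\begin{problem}\label{Prob}\rm
Theorem \ref{Main} has no undecided case, but the question for an arbitrary outer exponent has one. For $r=t$, $s>1$ and $p\le1/2$, we have not determined all admissible $\alpha>1$. By Lemmas \ref{Basic}(1) and \ref{Chain}, there are none if $t\le p$ and $s\notin\bN$. Cases (e) and (f) show that there can be some when $s$ is an integer. What is the largest admissible $\alpha$ in general?
\end{problem}

\section{Concluding remarks}

(1)\enspace For $p>1$, the hypothesis $s\ge1$ cannot be traded for a smaller outer exponent or a larger $r$. Theorem \ref{Small} excludes every $\alpha>0$ as soon as $s<1$ and $t>0$. At $t=0$, by contrast, \eqref{FI} applies whenever $ps\ge1$. The range of validity is therefore discontinuous at $t=0$.

(2)\enspace A multiplicative constant does not enlarge any of the ranges. Suppose that $X^\alpha\le KA^\gamma$ for all matrices $A\ge B\ge0$ with $A>0$. Applying this to $n$-fold tensor powers gives $\|A^{-\gamma/2}X^\alpha A^{-\gamma/2}\|^n\le K$ for every $n$. Hence \eqref{GF} holds.

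(3)\enspace All our counterexamples have size $2$ or $3$, except those of Lemma \ref{Chain}. Theorem \ref{Size} below shows that examples of unbounded size are needed for Theorem \ref{Main}.

(4)\enspace We have kept Furuta's assumption $r\ge t$. It is necessary when $p>1$, by Lemma \ref{Rank}(1). The region $p\le1$, $r<t$ is not classified here.

\appendix

\section{Dependence on the matrix size}

We use the following theorem of FitzGerald and Horn \cite{FH}. If $[a_{ij}]$ is an $n\times n$ positive semidefinite matrix with positive entries, $n\ge2$, and $a\ge n-2$, then $[a_{ij}^a]$ is positive semidefinite. The Gram matrix argument below is the familiar one from Pick interpolation.

\begin{theorem}\label{Size}
Let $p=r=t=1/2$, $s>0$ and $n\ge2$. Then \eqref{GFI} is true for all $n\times n$ matrices $A\ge B>0$ if and only if $s\in\bN$ or $s\ge n-1$.
\end{theorem}

\begin{proof}
Put $T:=A^{-1/2}B^{1/2}=A^{-1/4}CA^{1/4}$, so that $T^s=A^{-1/2}X$. Then $B\le A$ means $\|T\|\le1$, and \eqref{GFI} means $\|T^s\|\le1$.

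The matrices $T$ obtained from pairs $A,B>0$ are exactly those of the form $S\Delta S^{-1}$, with $\Delta=\diag(x_1,\dots,x_n)>0$. Indeed, given $S$ and $\Delta$, take $A^{-1/2}=SS^*$ and $B^{1/2}=(S^*)^{-1}\Delta S^{-1}$.

Integers $s$ are covered by Theorem \ref{Main}. Let $s\ge n-1$, and put $G:=S^*S$. The condition $\|T\|\le1$ is equivalent to $[(1-x_ix_j)G_{ij}]\ge0$. We have
\[
1-(x_ix_j)^s=(1-x_ix_j)\,s\int_0^1\{\lambda+(1-\lambda)x_ix_j\}^{s-1}\,d\lambda.
\]
The matrix of integrals is positive semidefinite by the FitzGerald--Horn theorem. The Schur product theorem gives $[(1-(x_ix_j)^s)G_{ij}]\ge0$, that is, $\|T^s\|\le1$.

Conversely, let $s<n-1$ and $s\notin\bN$. Take $T:=\eps I+N/2$, where $N$ is the $n\times n$ nilpotent Jordan block and $0<\eps<1/2$. Then $\|T\|<1$, whereas
\[
|(T^s)_{1n}|=\biggl|{s\choose n-1}\biggr|\,2^{1-n}\eps^{s-n+1}\to\infty\quad\mbox{as $\eps\to0$}.
\]
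Fix $\eps$ with $\|T^s\|>1$, and perturb the diagonal entries of $T$ slightly to make them distinct. The resulting matrix has the required form and gives a counterexample.
\end{proof}

\end{document}
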